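# The uniform Kadec–Klee property in symmetric operator spaces: a characterization without convexity, and the optimal modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a symmetric quasi-Banach function or sequence space with closed unit ball. We prove that all the operator spaces $E(\mathcal M)$ have the uniform Kadec–Klee property for local convergence in measure if and only if $E$ is uniformly monotone. For Banach spaces, and more generally for geometrically convex ones, we determine the Kadec–Klee modulus up to a constant in its argument. Under the hypotheses of Dodds, Dodds, Dowling, Lennard and Sukochev, this replaces their exponent $2q/\alpha$ by the optimal exponent $\max(2,q)$, with a sharp logarithmic correction at $q=2$. We also show that the lifting theorem known for Banach spaces fails for $p$-Banach spaces, for every $p<1$.

## 1. Introduction

### Setting

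Let $I$ be $(0,\infty)$ with Lebesgue measure or $\mathbb N=\{1,2,\dots\}$ with counting measure, and put $d_f(s)=|\{|f|>s\}|$. A *symmetric space* is a nonzero quasi-Banach space $E$ of measurable functions on $I$ such that $f\in E$ and $d_g\le d_f$ imply $g\in E$ and $\|g\|\le\|f\|$. We fix $K\ge1$ with $\|f+g\|\le K(\|f\|+\|g\|)$. We assume throughout that the unit ball is closed, which is automatic for norms and $p$-norms.

If $I=(0,\infty)$, then $\mathcal M$ is any von Neumann algebra with a faithful normal semifinite trace $\tau$. If $I=\mathbb N$, then $\mathcal M=B(H)$ with its usual trace. For a $\tau$-measurable operator $x$, put $d_x(s)=\tau(1_{(s,\infty)}(|x|))$, and let $\mu(x)$ be its singular value function or sequence on $I$. Define
$$E(\mathcal M)=\{x:\mu(x)\in E\},\qquad \|x\|=\|\mu(x)\|.$$

We call $\mathcal M$ *large* if either $I=\mathbb N$ and $\dim H=\infty$, or $I=(0,\infty)$ and $\mathcal M$ is diffuse and is not a finite von Neumann algebra. For example, every II$_\infty$ factor is large.

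A sequence $x_n$ converges to $x$ *locally in measure* (lcm) if $e(x_n-x)e\to0$ in measure for each projection $e$ of finite trace. In $B(H)$ this is weak operator convergence. For $0<\varepsilon\le1$, let
$$\delta_{E(\mathcal M)}(\varepsilon)=\inf\{(1-\|x\|)_+ : x_n,x\in E(\mathcal M),\ \|x_n\|\le1,\ \|x_n-x\|\ge\varepsilon,\ x_n\to x\text{ lcm}\},$$
with $\inf\emptyset=1$. The space has the *uniform Kadec–Klee property* (UKK) if this modulus is positive for all $\varepsilon$.

Using the separation condition $\|x_n-x_m\|\ge\varepsilon$ for $n\ne m$ instead changes only the constants below. Indeed, it forces $\|x_n-x\|\ge\varepsilon/(4K)$ for all but one $n$, and the sequences giving our upper bounds are $\varepsilon$-separated.

The space $E$ is *uniformly monotone* if for every $\varepsilon>0$ there is $\eta>0$ such that $0\le f\le z$, $\|z\|\le1$ and $\|z-f\|\ge\varepsilon$ imply $\|f\|\le1-\eta$. We measure this by
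$$\sigma_E(\varepsilon)=\inf\{1-\|f\| : f,g\ge0,\ \|(f^2+g^2)^{1/2}\|\le1,\ \|g\|\ge\varepsilon\},$$
a variant of Lee's monotonicity moduli [10]. Let $\kappa_E(\varepsilon)$ be the same infimum over *disjoint* $f,g$. Thus $\sigma_E\le\kappa_E$.

If $z=(f^2+g^2)^{1/2}$, then $z-f\le g\le tz+(z-f)/(2t)$ for every $t>0$. When $\|z\|\le1$, the choice $t=\|g\|/(2K)$ gives
$$\frac{\|g\|^2}{2K^2}\le\|z-f\|\le\|g\|.\tag{1}$$
Hence $E$ is uniformly monotone exactly when $\sigma_E(\varepsilon)>0$ for all $\varepsilon$.

### Previous results

Lennard [11], refining an argument of Arazy [1], proved UKK for the trace class. Dodds, Dodds, Dowling, Lennard and Sukochev [6, Theorem 2.7] proved it for $E(\mathcal M)$ under two hypotheses, with $0<\alpha\le1$ and $\alpha\le q<\infty$:
$$\Big\|\Big(\sum|f_i|^\alpha\Big)^{1/\alpha}\Big\|^\alpha\le\sum\|f_i\|^\alpha\ \text{ for all }f_i,\qquad \sum\|f_i\|^q\le\Big\|\sum f_i\Big\|^q\ \text{ for disjoint }f_i.\tag{2}$$
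Their proof gives $\delta_{E(\mathcal M)}(\varepsilon)\ge c\,\varepsilon^{2q/\alpha}$.

For *Banach* spaces the qualitative problem was then settled. Hsu [9] lifted UKK from symmetric sequence spaces to their operator ideals. For separable symmetric Banach spaces on $(0,\infty)$, Sukochev [14] proved that UKK for $E$ is equivalent to uniform monotonicity. Dodds, Dodds and Sukochev [7] proved that such an $E$ has UKK if and only if every $E(\mathcal M)$ does. See [4] for the relation to complex uniform convexity and [5, §17] for a survey.

To my knowledge, neither a characterization for quasi-Banach spaces nor the order of the modulus for general Banach $E$ was known. The order was available in special cases, such as $L_q$, from [6] or from uniform convexity.

### New results

**Theorem A.** *For a symmetric quasi-Banach space $E$, the following are equivalent.*

1. *$E$ is uniformly monotone.*
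2. *$E(\mathcal M)$ has UKK for every $\mathcal M$.*
3. *$E(\mathcal M)$ has UKK for some large $\mathcal M$.*

*In that case $\delta_{E(\mathcal M)}(\varepsilon)\ge\sigma_E(c\varepsilon^r)$, where $c,r>0$ depend only on $E$.*

The same method covers the Lorentz spaces $L_{q,p}(\mathcal M)$, with their usual quasi-norms, for all $0<p,q<\infty$ (Corollary 6). The range $p\le q$ was obtained in [6].

Call $E$ *geometrically convex* if $\||fg|^{1/2}\|\le\|f\|^{1/2}\|g\|^{1/2}$. By the arithmetic–geometric mean inequality, this holds whenever the first inequality in (2) holds for some $\alpha>0$. In particular it holds for every Banach $E$.

**Theorem B.**

(a) *If $E$ is geometrically convex and $\mathcal M$ is large, then*
$$\sigma_E\Big(\frac{\varepsilon}{72K^3}\Big)\le\delta_{E(\mathcal M)}(\varepsilon)\le\sigma_E(\varepsilon).$$
*The lower bound holds for every $\mathcal M$. The upper bound needs no convexity.*

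(b) *Let $I=(0,\infty)$, let $E$ be arbitrary, and let $\mathcal M$ be a finite von Neumann algebra, possibly with $\tau(1)=\infty$. Then $\delta_{E(\mathcal M)}(\varepsilon)\ge\kappa_E(\varepsilon/(3K))$. If $\mathcal M$ is also diffuse and $\tau(1)=\infty$, then $\delta_{E(\mathcal M)}\le\kappa_E$.*

For geometrically convex $E$, this determines the modulus on the operator ideals and on every diffuse algebra of infinite trace.

**Theorem C.** *Let $0<\alpha\le q<\infty$, and put*
$$\omega(\varepsilon)=\begin{cases}\varepsilon^2,&q<2,\\ \varepsilon^2\,(\log(2/\varepsilon))^{1-2/\alpha},&q=2,\\ \varepsilon^q,&q>2.\end{cases}$$
*If $E$ satisfies (2), then $\delta_{E(\mathcal M)}\ge c_{\alpha,q}\,\omega$ for every $\mathcal M$. This is optimal for every pair $(\alpha,q)$: the Lorentz space $E=L_{q,\alpha}(I)$ satisfies (2), and $\delta_{E(\mathcal M)}\le C_{\alpha,q}\,\omega$ for every large $\mathcal M$.*

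This strictly improves the rate in [6] whenever $q>\alpha$. For the Schatten–Lorentz class $\mathcal C_{2,1}$, for example, the true order is $\varepsilon^2/\log(2/\varepsilon)$, whereas [6] gives $\varepsilon^4$.

Finally, the lifting theorems of [7, 9] do not themselves extend to quasi-Banach spaces.

**Theorem D.** *Let $0<p<1<q<\infty$. There is an equivalent symmetric $p$-norm on $L_1(I)$ such that the resulting space $E$ satisfies the second inequality in (2) and has UKK, but $E(B(\ell_2))$ fails even the Kadec–Klee property. That is, there are $x_n\to x$ lcm with $\|x_n\|=\|x\|$ and $\inf_n\|x_n-x\|>0$.*

Thus condition 1 of Theorem A cannot be replaced by "$E$ has UKK".

## 2. Preliminaries

We use these standard facts from [8].

- We have $\mu(x)=\mu(x^*)=\mu(|x|)$ and $\mu(uxv)\le\|u\|_\infty\|v\|_\infty\,\mu(x)$.
- If $0\le a\le b$, then $\mu(a)\le\mu(b)$.
- If $a\ge0$ and $\varphi$ is continuous and nondecreasing with $\varphi(0)=0$, then $\mu(\varphi(a))=\varphi(\mu(a))$ and $\tau(\varphi(a))=\int_I\varphi(\mu(a))$.
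- For bounded positive $a,b$ with supports of finite trace, $\tau(ab)\le\int_I\mu(a)\mu(b)$.
- If $y_n\to y$ in measure, then $\mu(y)\le\liminf\mu(y_n)$ pointwise.
- We have $d_{x+y}(2s)\le d_x(s)+d_y(s)$.

The last fact gives
$$\|x+y\|\le2K(\|x\|+\|y\|)\qquad(x,y\in E(\mathcal M)).$$
Norm convergence implies convergence in measure, since $\mu(x)(t)\,\|1_{I\cap(0,t]}\|\le\|x\|$ for $t\in I$.

Our lower bounds for $\delta_{E(\mathcal M)}$ are trivial unless
$$\kappa_E(\varepsilon_0)>0\quad\text{for some }\varepsilon_0<1.\tag{$*$}$$
The consequences of this condition follow by standard blocking arguments.

**Lemma 1.** *Assume $(*)$.*

(a) *There are $C>0$ and $0<\beta\le1/2$ such that $\min_i\|f_i\|\le CN^{-\beta}\|\sum_i f_i\|$ for disjoint $f_1,\dots,f_N$. Consequently $d_f(s)<\infty$ for all $f\in E$ and $s>0$.*

(b) *If $|f_n|\le f\in E$ and $f_n\to0$ a.e., then $\|f_n\|\to0$.*

(c) *If $y_n,y\in E(\mathcal M)$ and $y_n\to y$ in measure, then $\|y\|\le\liminf\|y_n\|$. If also $\mu(y_n)\le f$ for a fixed $f\in E$, then $\|y_n-y\|\to0$.*

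*Proof.* (a) Put $\theta=\max(\varepsilon_0,1-\kappa_E(\varepsilon_0))<1$. For disjoint $f,g$ we have $\min(\|f\|,\|g\|)\le\theta\|f+g\|$. Repeated bisection gives $\min_i\|f_i\|\le\theta^j\|\sum f_i\|$ when $2^j\le N$, which proves the estimate. If $d_f(s)=\infty$, then $|f|$ dominates infinitely many disjoint functions $s1_{B_i}$ with $|B_i|=1$, contradicting it.

(b) Let sets $A_n$ decrease to a null set. The sequence $f1_{A_n}$ is Cauchy, since otherwise $f$ would dominate infinitely many disjoint functions with norms bounded below. Its limit vanishes off each $A_m$, so it is zero. Now fix $\gamma>0$ and take $A_n=\bigcup_{m\ge n}\{|f_m|>\gamma f\}$. Then $|f_n|\le\gamma f+f1_{A_n}$, so $\limsup\|f_n\|\le K\gamma\|f\|$.

(c) The functions $\min(\mu(y_n),\mu(y))$ converge pointwise to $\mu(y)$, hence in $E$ by (b). Closedness of the unit ball gives the first assertion. For the second, $d_{y_n-y}(2s)\le d_f(s)+d_y(s)$. Thus the functions $\mu(y_n-y)$, which tend to zero pointwise, have a common majorant in $E$. Apply (b). ∎

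The next observation is used in both main arguments.

**Lemma 2.** *In an algebra with finite trace, let $Q$ be a projection, $u>0$, and $m\ge uQ$. Then*
$$\tau\big(Q\,1_{[0,u/2]}(m)\big)\le\tau(Q)/2.$$

*Proof.* For $\gamma>0$,
$$1_{[0,u/2]}(m)\le(u/2+\gamma)(m+\gamma)^{-1}\le(u/2+\gamma)(uQ+\gamma)^{-1}.$$
Compress by $Q$, take traces, and let $\gamma\to0$. ∎

## 3. The upper bound and a reduction

**Lemma 3.** *Let $\mathcal M$ be large and $0\le f,g\in E$. There are $x_n\to x$ lcm in $E(\mathcal M)$ with*
$$\|x\|=\|f\|,\qquad\|x_n\|=\|(f^2+g^2)^{1/2}\|,\qquad\|x_n-x\|=\|g\|.$$
*In particular, $\delta_{E(\mathcal M)}\le\sigma_E$.*

*Proof.* The algebra has a nonzero properly infinite central summand. So there are a projection $P$ of infinite trace and partial isometries $v_n$ such that $v_n^*v_n=P$ and $P,v_1v_1^*,v_2v_2^*,\dots$ are mutually orthogonal. The corner $P\mathcal MP$ is diffuse if $I=(0,\infty)$, and of type I$_\infty$ if $I=\mathbb N$. Hence there is a trace-preserving normal embedding $\pi:L_\infty(I)\to P\mathcal MP$, not necessarily unital. It extends to $E$ and preserves distributions.

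Put $x=\pi(f)$ and $x_n=x+v_n\pi(g)$. Then $|x_n|^2=\pi(f^2+g^2)$ and $|x_n-x|=\pi(g)$. If $\tau(e)<\infty$, then $\sum_n\tau(ev_nv_n^*e)\le\tau(e)$. Thus $ev_n\to0$ in measure, and so $e(x_n-x)e\to0$ in measure. ∎

Let $0<\varepsilon<1$. An *$\varepsilon$-pair* consists of positive elements $a,h$ of a corner $P\mathcal MP$ with $\tau(P)<\infty$, such that $a+h$ is invertible in that corner and
$$\|(a+h)^{1/2}\|\le1,\qquad\|h^{1/2}\|>\varepsilon.$$
Let $\rho(\varepsilon)$ be the infimum of $1-\|a^{1/2}\|$ over all $\varepsilon$-pairs. When dealing with an $\varepsilon$-pair we work inside its corner.

**Proposition 4.** *Assume $(*)$. For $x\in E(\mathcal M)$ and a projection $e\in\mathcal M$,*
$$\|x\|\le1,\quad\|x-exe\|>4K\varepsilon\quad\Longrightarrow\quad\|exe\|\le1-\rho(\varepsilon).\tag{3}$$
*Moreover, $\delta_{E(\mathcal M)}(\varepsilon)\ge\rho(\varepsilon/(9K^2))$.*

Passing from a compression estimate to UKK is the strategy of [1, 11, 6].

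*Proof.* Since $x-exe=e^\perp x+exe^\perp$, one of $\|e^\perp x\|$ and $\|xe^\perp\|$ exceeds $\varepsilon$. Taking adjoints if necessary, assume that the first does. Let $P_n=1_{(1/n,n]}(|x|)$. These projections have finite trace, and $xP_n\to x$ in measure. By Lemma 1(c), the operators
$$a=|exP_n|^2,\qquad h=|e^\perp xP_n|^2,$$
whose sum is $|x|^2P_n$, form an $\varepsilon$-pair for large $n$. The same lemma gives
$$\|exe\|\le\|ex\|\le\liminf\|exP_n\|\le1-\rho(\varepsilon).$$

Now let $x_n,x$ be as in the definition of $\delta_{E(\mathcal M)}(\varepsilon)$. The projections
$$R_j=1_{(1/j,\infty)}(|x|)\vee1_{(1/j,\infty)}(|x^*|)$$
have finite trace, and $\|x-R_jxR_j\|_\infty\le2/j$. Choose $\gamma_j>0$ with $\gamma_j\|R_j\|\le1/j$. For a sufficiently large $n_j$, the projection $e_j=R_j1_{[0,\gamma_j]}(|R_j(x_{n_j}-x)R_j|)$ satisfies
$$\tau(R_j-e_j)\le1/j,\qquad\|e_j(x_{n_j}-x)e_j\|\le1/j.$$
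Then $e_jxe_j\to x$ in measure, and hence in norm by Lemma 1(c). Therefore $y_j=e_jx_{n_j}e_j\to x$ in norm.

Since $\varepsilon\le2K(\|x_{n_j}-y_j\|+\|y_j-x\|)$, eventually $\|x_{n_j}-y_j\|>4\varepsilon/(9K)$. By (3) and Lemma 1(c),
$$\|x\|\le\liminf\|y_j\|\le1-\rho(\varepsilon/(9K^2)).\qquad∎$$

## 4. Proof of Theorem A

Without convexity, submajorization does not give norm inequalities with constant one. We show instead that adding $h$ to $a$ increases the singular values by a function whose norm is bounded below.

**Proposition 5.** *Assume $(*)$. There are $c,r>0$, depending only on $E$, such that every $\varepsilon$-pair satisfies*
$$\big\|(\mu(a+h)-\mu(a))^{1/2}\big\|\ge c\varepsilon^r.$$

*Proof.* Put $k=h/2$, $m=a+k$, $b=m+k$ and $D=\mu(b)-\mu(m)$. Then $0\le D\le\mu(a+h)-\mu(a)$. We claim that for all $s>0$ and integers $N\ge1$,
$$d_k(s)\le2d_b(Ns)+\frac1N\,d_b(s/4)+4N\,d_D\Big(\frac{s}{2N}\Big).\tag{4}$$

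Choose a continuous $\psi$ with $1_{[s/2,Ns]}\le\psi\le1_{(s/4,2Ns)}$. Put $\varphi(u)=\int_0^u\psi$ and $m_t=m+tk$. We use the Birman–Solomyak formula [2]
$$\tau(\varphi(b))-\tau(\varphi(m))=\int_0^1\tau(k\psi(m_t))\,dt.\tag{5}$$
Here it is elementary. It holds for polynomial $\psi$ by the trace property, and then for continuous $\psi$ by uniform approximation.

Let $Q=1_{(s,\infty)}(k)$, so that $sQ\le k\le m_t\le b$. Since
$$\psi(m_t)\ge1-1_{[0,s/2]}(m_t)-1_{(Ns,\infty)}(m_t),$$
Lemma 2 gives
$$\tau(k\psi(m_t))\ge s\,\tau(Q\psi(m_t))\ge s\big(\tfrac12d_k(s)-d_b(Ns)\big).$$

The left side of (5) equals $\int_I[\varphi(\mu(b))-\varphi(\mu(m))]$. The integrand vanishes where $\mu(b)\le s/4$, and is everywhere at most $\min(D,2Ns)$. So the integral is at most
$$\frac{s}{2N}\,d_b(s/4)+2Ns\,d_D\Big(\frac{s}{2N}\Big).$$
Comparing the two estimates proves (4).

Let $v(t)=\mu(b)(Nt)$ for $t\in I$. Then $d_v=d_b/N$ if $I=(0,\infty)$, and $d_v=\lfloor d_b/N\rfloor$ if $I=\mathbb N$. In the latter case the other terms of (4) are integers. So in both cases we may replace $d_b(s/4)/N$ in (4) by $d_v(s/4)$. A disjoint sum of $N$ copies of $v^{1/2}$ has norm at most $\|b^{1/2}\|\le1$, so $\|v^{1/2}\|\le CN^{-\beta}$ by Lemma 1(a).

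By (4), $k^{1/2}$ is dominated in distribution by the disjoint sum of two copies of $(\mu(b)/N)^{1/2}$, one copy of $2v^{1/2}$, and $4N$ copies of $(2ND)^{1/2}$. Summing $n$ copies of a function multiplies its norm by at most $(2K)^{\lceil\log_2n\rceil}$. Hence, with $\gamma=\frac32+\log_2K$ and $C_1\ge1$ depending only on $E$,
$$\varepsilon/\sqrt2<\|k^{1/2}\|\le C_1N^{-\beta}+C_1N^\gamma\|D^{1/2}\|.$$
Taking $N=\lceil(2C_1/\varepsilon)^{1/\beta}\rceil$ gives $\|D^{1/2}\|\ge c\varepsilon^{1+\gamma/\beta}$. ∎

*Proof of Theorem A.* Suppose $E$ is uniformly monotone. Then $\sigma_E>0$, so $(*)$ holds. Given an $\varepsilon$-pair, apply the definition of $\sigma_E$ to
$$f=\mu(a)^{1/2},\qquad g=(\mu(a+h)-\mu(a))^{1/2}.$$
Proposition 5 gives $\rho(\varepsilon)\ge\sigma_E(c\varepsilon^r)$. Proposition 4 now gives condition 2 and the stated estimate, with a smaller $c$. Condition 2 trivially implies condition 3. By Lemma 3, condition 3 implies $\sigma_E>0$, which is condition 1. ∎

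The Lorentz space $L_{q,p}(I)$ has the quasi-norm
$$\|f\|^p=\int_0^\infty d_f(s)^{p/q}\,d(s^p)=\int_0^\infty\mu(f)^p\,d(t^{p/q}),$$
where sequences are read as step functions. Its unit ball is closed by Fatou's lemma. For $p\le q$ it satisfies (2) with $\alpha=p$; see [3] and [6, §2].

**Corollary 6.** *$L_{q,p}(\mathcal M)$ has UKK for all $0<p,q<\infty$ and every $\mathcal M$.*

*Proof.* By [6, Corollary 2.8], we may assume $p>q$. The first formula for the quasi-norm gives $\|f+g\|^p\ge\|f\|^p+\|g\|^p$ for disjoint $f,g$, so $(*)$ holds.

For an $\varepsilon$-pair, put $z=\mu(a+h)^{1/2}$ and $f=\mu(a)^{1/2}$. Proposition 5 and (1) give $\|z-f\|\ge c'\varepsilon^{2r}$. The measure $d(t^{p/q})$ has increasing density, so decreasing rearrangement can only decrease integrals against it. Thus
$$1-\|f\|^p\ge\int(z^p-f^p)\,d(t^{p/q})\ge\int(z-f)^p\,d(t^{p/q})\ge\|z-f\|^p.$$
Hence $\rho(\varepsilon)>0$, and Proposition 4 applies. ∎

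## 5. Proof of Theorem B(a)

To avoid the loss from $\varepsilon$ to $\varepsilon^r$, we compare a noncommutative *increase* of an operator with a commutative *decrease* of its singular values. One supporting functional controls both changes.

**Lemma 7.** *Let $E$ be geometrically convex. Let $f=\sum_jc_j1_{A_j}$ be a finite sum, where $c_j>0$ and the $A_j$ are disjoint sets of finite positive measure. Put $A=\bigcup A_j$. There is $w=\sum_jw_j1_{A_j}\ge0$ with $\int w=1$ such that*
$$\log\|fu\|\ge\log\|f\|+\int_Aw\log u\tag{6}$$
*for every positive function $u$ on $A$ with $\log u$ bounded.*

*Proof.* For real $\phi\in L_\infty(A)$, put $F(\phi)=\log\|f\exp\phi\|$. This functional is monotone and satisfies $F(\phi+t)=F(\phi)+t$ for constants $t$. It is therefore 1-Lipschitz. It is midpoint convex by hypothesis, hence convex.

Let $\mathbb E$ denote averaging on each $A_j$. We claim that $F(\mathbb E\phi)\le F(\phi)$. Note that $F$ is invariant under rearrangement within each $A_j$. For $I=\mathbb N$, the claim follows by averaging over permutations.

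For $I=(0,\infty)$, we may assume that each $A_j$ is an interval on which $\phi$ is decreasing. Divide each $A_j$ into $n$ equal intervals, and replace $\phi$ by its infimum on each of them. This gives $\phi_n\le\phi$ with $\|\mathbb E\phi-\mathbb E\phi_n\|_\infty\le2\|\phi\|_\infty/n$. Averaging over permutations of these intervals gives $F(\mathbb E\phi_n)\le F(\phi_n)\le F(\phi)$. Letting $n\to\infty$ proves the claim.

Let $w$ represent a subgradient at $0$ of $F$ restricted to the finite-dimensional range of $\mathbb E$. Monotonicity gives $w\ge0$, and testing on constants gives $\int w=1$. Finally,
$$F(\phi)\ge F(\mathbb E\phi)\ge F(0)+\int w\,\mathbb E\phi=F(0)+\int w\phi.\qquad∎$$

For the next two lemmas, work in a corner of finite trace. Let $0\le k\le m$ have finite spectral decompositions
$$m=\sum_js_jP_j,\qquad k=\sum_iu_iQ_i,\qquad s_j,u_i>0,\quad\sum_jP_j=1.$$
Choose disjoint sets $A_j\subset I$ with $|A_j|=\tau(P_j)$, and put $f=\sum_js_j^{1/2}1_{A_j}$. Thus $\|f\|=\|m^{1/2}\|$.

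**Lemma 8.** *For any numbers $\psi_j\ge0$, there is a function $g\ge0$ such that*
$$g^2\le2f^2,\qquad\|g\|\ge\frac{\|k^{1/2}\|}{2K},\qquad\sum_j\psi_j\int_{A_j}g^2\le2\sum_j\psi_j\tau(P_jk).$$

*Proof.* Consider the polytope of nonnegative matrices $(t_{ij})$ satisfying
$$t_{ij}=0\ \text{ if }s_j\le u_i/2,\qquad\sum_jt_{ij}\ge\tau(Q_i),\qquad\sum_it_{ij}\le2\tau(P_j).$$
Since $u_iQ_i\le m$, Lemma 2 shows that it contains the matrix with entries $2\tau(Q_iP_j)$ when $s_j>u_i/2$, and $0$ otherwise. A vertex minimizing $\sum_{i,j}\psi_ju_it_{ij}$ therefore satisfies
$$\sum_{i,j}\psi_ju_it_{ij}\le2\sum_j\psi_j\tau(P_jk).$$
If $I=\mathbb N$, this vertex has integer entries. Indeed, the bounds are integers, and the incidence matrix of a bipartite graph is totally unimodular [13, Chapter 19].

In the disjoint union of two copies of $A_j$, choose disjoint sets of measures $t_{ij}$, indexed by $i$. Put the value $u_i^{1/2}$ on the $i$th set and $0$ elsewhere. Doing this for all $j$ defines two functions $g_1,g_2$ on $\bigcup A_j$. Each satisfies the first and third required inequalities. Also $d_{g_1}+d_{g_2}\ge d_{k^{1/2}}$, so $\|k^{1/2}\|\le K(\|g_1\|+\|g_2\|)$. Take the one with larger norm. ∎

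**Lemma 9.** *If $E$ is geometrically convex, there are $f_0,g_0\ge0$ with*
$$f_0^2+g_0^2=f^2,\qquad\|g_0\|\ge\frac{\|k^{1/2}\|}{4\sqrt2\,K},\qquad\frac{\|f\|}{\|(m+k)^{1/2}\|}\le\frac{\|f_0\|}{\|f\|}.$$

*Proof.* Take $w$ from Lemma 7, and put
$$b=m+k,\qquad W=\sum_jw_jP_j,\qquad S=\sum_j\frac{w_j}{s_j}\,\tau(P_jk).$$

*The increase.* For $s>0$, let $R=(s+m)^{-1/2}$ and $T=RkR$. Then $0\le T\le1$, so
$$(s+m)^{-1}-(s+b)^{-1}=RT(1+T)^{-1}R\ge\tfrac12(s+m)^{-1}k(s+m)^{-1}.$$
Take the trace against $W$ and integrate over $s\in(0,\infty)$. This gives
$$\tau\big(W(\log b-\log m)\big)\ge S/2.$$

Let $B$ be a positive function on $\bigcup A_j$ with the same distribution as $b$, ordered in the same way as the step function $w$. Apply the trace inequality of Section 2 to $W$ and $\log b+t$, where the constant $t$ makes the latter positive. Since $\tau(W)=\int w$, we obtain $\int w\log B\ge\tau(W\log b)$. Also $\int w\log f^2=\tau(W\log m)$. Hence (6), with $u=B^{1/2}/f$, gives
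$$\log\|b^{1/2}\|-\log\|f\|\ge S/4.\tag{7}$$

*The decrease.* Take $g$ from Lemma 8 with $\psi_j=w_j/s_j$. Put $g_0=g/\sqrt8$ and $f_0=(f^2-g_0^2)^{1/2}$. The function $\xi=g_0^2/f^2$ satisfies $0\le\xi\le1/4$ and $\int w\xi\le S/4$. Since $\frac12\log(1-\xi)\ge-\xi$, inequality (6) gives
$$\log\|f_0\|-\log\|f\|\ge-S/4.\tag{8}$$
Adding (7) and (8) completes the proof. ∎

*Proof of Theorem B(a).* The upper bound is Lemma 3. For the lower bound we may assume $(*)$. By Proposition 4, it suffices to prove
$$\rho(\varepsilon)\ge\sigma_E(\varepsilon/(8K)).\tag{9}$$

Let $(a,h)$ be an $\varepsilon$-pair, and let $\lambda>1$ satisfy $\|h^{1/2}\|>\lambda\varepsilon$. The operator $a+h/2$ is invertible in the corner. By spectral approximation and Lemma 1(c), there are $k,m$ with finite spectrum such that
$$0\le k\le h/2,\qquad\|k^{1/2}\|>\lambda\varepsilon/\sqrt2,\qquad a+h/2\le m\le\lambda^2(a+h/2).$$
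Then $k\le m$ and $m+k\le\lambda^2(a+h)$. In the notation of Lemma 9,
$$\|f\|\le\|(m+k)^{1/2}\|\le\lambda,\qquad\|g_0\|\ge\frac{\lambda\varepsilon}{8K}\ge\frac{\varepsilon}{8K}\|f\|.$$
By the definition of $\sigma_E$, we have $\|f_0\|/\|f\|\le1-\sigma_E(\varepsilon/(8K))$. Lemma 9 now yields
$$\|a^{1/2}\|\le\|f\|\le\lambda\big(1-\sigma_E(\varepsilon/(8K))\big).$$
Letting $\lambda\downarrow1$ proves (9). ∎

## 6. Proof of Theorem B(b)

For the lower bound, assume $(*)$, and let $x_n,x$ be as in the definition of $\delta_{E(\mathcal M)}(\varepsilon)$. On a finite von Neumann algebra, a normal semifinite trace is semifinite on the centre. So the central projections of finite trace increase to $1$. Since $d_x(s)<\infty$ for all $s>0$, we can choose such projections $Z_j$ with $xZ_j\to x$ in measure. Choose also $L_j>0$ with $d_x(L_j/2)<1/j$.

Fix $j$ and put $e_{j,n}=Z_j1_{[0,L_j]}(|x_n|)$. As $n\to\infty$, we have $(x_n-x)Z_j\to0$ in measure. Therefore
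$$\tau(Z_j-e_{j,n})=d_{x_nZ_j}(L_j)\le d_x(L_j/2)+o(1).$$
Moreover, $(x_n-x)e_{j,n}\to0$ in measure, and
$$d_{(x_n-x)e_{j,n}}(2s)\le d_{L_jZ_j}(s)+d_x(s).$$
By Lemma 1(c), $\|(x_n-x)e_{j,n}\|\to0$.

We can thus choose $n_j$ so that $e_j=e_{j,n_j}$ satisfies $\tau(Z_j-e_j)\le1/j$ and $\|(x_{n_j}-x)e_j\|\le1/j$. Then $xe_j\to x$ in measure, hence in norm, and so $x_{n_j}e_j\to x$ in norm. It follows that $\|x_{n_j}e_j^\perp\|\ge\varepsilon/(3K)$ for large $j$.

Since $e_j$ commutes with $|x_{n_j}|$, the distribution function of $x_{n_j}$ is the sum of those of $x_{n_j}e_j$ and $x_{n_j}e_j^\perp$. Consequently
$$\|x\|\le\liminf\|x_{n_j}e_j\|\le1-\kappa_E(\varepsilon/(3K)).$$

For the upper bound, a diffuse algebra of infinite trace contains a trace-preserving copy of $L_\infty(0,\infty)$. Given disjoint $f,g\ge0$, choose in it a copy $x$ of $f$ and copies $y_n$ of $g$, all with orthogonal supports. If $Q_n$ is the support of $y_n$ and $\tau(e)<\infty$, then $eQ_n\to0$ in measure, as in Lemma 3. The $y_n$ are bounded in measure, so $x+y_n\to x$ lcm. Since $\|x+y_n\|=\|f+g\|$ and $\|y_n\|=\|g\|$, we get $\delta_{E(\mathcal M)}\le\kappa_E$. ∎

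## 7. Proof of Theorem C

Constants in this section depend only on $\alpha$ and $q$. Under (2), the space is geometrically convex, satisfies $(*)$, and admits $K=\max(1,2^{1/\alpha-1})$. By Theorem B(a), it suffices to estimate $\sigma_E$.

### The lower bound

Let $f,g\ge0$ and $z=(f^2+g^2)^{1/2}$, with $\|z\|\le1$ and $\|g\|\ge\varepsilon$. Put $\Delta=1-\|f\|$. We must show $\Delta\ge c\,\omega(\varepsilon)$. Approximating from below by Lemma 1, and halving $\varepsilon$, we may assume that $f,g$ are simple with supports of finite measure. We may also assume $\Delta\le1/2$.

Put $y=(f^2+g^2/2)^{1/2}$, and $r=g/(\sqrt2\,y)\in[0,1]$ on the support of $y$. Then $z=y(1+r^2)^{1/2}$. Let $\nu$ be the probability measure whose density is given by Lemma 7 for $y$. By (6),
$$\frac14\int r^2\,d\nu\le\frac12\int\log(1+r^2)\,d\nu\le\log\frac{\|z\|}{\|y\|}\le-\log(1-\Delta)\le2\Delta.\tag{10}$$

Next we show that $\nu$ controls the norms of pieces of $y$, in the spirit of Pisier's factorization theorem [12]. For a measurable set $B$ and $0<\theta<1$, let $u=\theta^{1/\alpha}$ on $B$ and $u=1$ elsewhere. Then $(yu)^\alpha=\theta y^\alpha+(1-\theta)(y1_{B^c})^\alpha$. By (6) and (2),
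$$\theta^{\nu(B)}\|y\|^\alpha\le\|yu\|^\alpha\le\theta\|y\|^\alpha+(1-\theta)\|y1_{B^c}\|^\alpha.$$
Rearranging and letting $\theta\uparrow1$ gives $\|y1_{B^c}\|^\alpha\ge(1-\nu(B))\|y\|^\alpha$. The second inequality in (2) now gives
$$\|y1_B\|^q\le1-(1-\nu(B))^{q/\alpha}\le\frac q\alpha\,\nu(B).\tag{11}$$

For $j\ge0$, put $B_j=\{2^{-j-1}<r\le2^{-j}\}$ and $\nu_j=\nu(B_j)\le1$. Since $g=\sqrt2\,ry$, inequalities (10), (11) and (2) yield
$$\sum_j4^{-j}\nu_j\le32\Delta,\qquad\varepsilon^\alpha\le C\sum_j2^{-j\alpha}\nu_j^{\alpha/q}.$$
In particular $\Delta>0$. Let $J$ be the least integer with $4^{-J}\le\Delta$. The terms with $j\ge J$ in the second sum contribute at most $C\Delta^{\alpha/2}$.

If $q\ne2$, the remaining terms contribute at most
$$C\Delta^{\alpha/q}\sum_{j<J}2^{j\alpha(2/q-1)}\le C\Delta^{\alpha/\max(2,q)}.$$
Thus $\Delta\ge c\varepsilon^{\max(2,q)}$.

If $q=2$, then $\alpha\le2$, and Hölder's inequality gives
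$$\sum_{j<J}(4^{-j}\nu_j)^{\alpha/2}\le J^{1-\alpha/2}(32\Delta)^{\alpha/2}.$$
Hence $\varepsilon^2\le C\Delta(\log(2/\Delta))^{2/\alpha-1}$. This implies $\varepsilon^2\le C\Delta^{1/2}$, so $\log(2/\Delta)\le C\log(2/\varepsilon)$. Substituting back gives $\Delta\ge c\,\omega(\varepsilon)$.

### Optimality

Let $E=L_{q,\alpha}(I)$. It suffices to consider small $\varepsilon$.

*The case $q<2$.* Take $z\ge0$ of norm one, $f=(1-\varepsilon^2)^{1/2}z$ and $g=\varepsilon z$. This gives $\sigma_E(\varepsilon)\le\varepsilon^2$.

*The case $q>2$.* Take disjoint sets $A,B$ with $\theta=|B|/|A\cup B|\in[\varepsilon^q,2\varepsilon^q]$. Divide $1_A$ and $1_B$ by $|A\cup B|^{1/q}$. This gives $\sigma_E(\varepsilon)\le1-(1-\theta)^{1/q}\le C\varepsilon^q$.

*The case $q=2$.* For $n\ge2$, take disjoint sets $A,B_1,\dots,B_n$ with $|A|=n$ and $|B_j|=1$. Put
$$f=2\cdot1_A+\sum_{j=1}^n1_{B_j},\qquad g=\sum_{j=1}^nj^{-1/2}1_{B_j},\qquad z=(f^2+g^2)^{1/2}.$$
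Both $\|f\|$ and $\|z\|$ are comparable to $n^{1/2}$. Since $z<2$ on each $B_j$,
$$\|z\|^\alpha-\|f\|^\alpha=\sum_{j=1}^n\big((1+1/j)^{\alpha/2}-1\big)\big((n+j)^{\alpha/2}-(n+j-1)^{\alpha/2}\big)\le Cn^{\alpha/2-1}\log n.$$
On the other hand,
$$\|g\|^\alpha=\sum_{j=1}^nj^{-\alpha/2}\big(j^{\alpha/2}-(j-1)^{\alpha/2}\big)\ge\frac\alpha2\log n.$$
Divide by $\|z\|$. With $\varepsilon_n=c\,n^{-1/2}(\log n)^{1/\alpha}$, we obtain for large $n$
$$\sigma_E(\varepsilon_n)\le C\,\frac{\log n}{n}\le C'\omega(\varepsilon_n).$$
Since $\varepsilon_n\to0$, $\varepsilon_{n+1}/\varepsilon_n\to1$ and $\sigma_E$ is nondecreasing, the bound extends to all $\varepsilon$. ∎

## 8. Proof of Theorem D

Choose $1<L\le2$ with $L^2\le\min(q,1/p)$. Define
$$\Phi(t)=\begin{cases}t+(L-1)\big(\tfrac12-|t-1|\big)_+,&0\le t\le2,\\ \min\{t,\ 2+L(t-2L)_+\},&t\ge2.\end{cases}$$
This function is nondecreasing and $L$-Lipschitz, satisfies $t/L\le\Phi(t)\le Lt$, and is constant on $[2,2L]$. For every neighbourhood $U$ of $1$,
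$$\sup_{t>0,\ t\notin U}\Phi(t)/t<\Phi(1).\tag{12}$$

Let $E$ be $L_1(I)$ with
$$\|f\|=\sup_{\theta>0}\frac1\theta\int_I\Phi(\theta|f|).$$
This functional is homogeneous, symmetric and monotone, and $L^{-1}\|f\|_1\le\|f\|\le L\|f\|_1$. The bounds on $\Phi$ give
$$\|f+g\|\le\|f\|+L^2\|g\|\ \text{ for all }f,g,\qquad\|f+g\|\ge\|f\|+L^{-2}\|g\|\ \text{ for disjoint }f,g.$$
For $0\le t\le1$, we have $(1+L^2t)^p\le1+t^p$ and $(1+L^{-2}t)^q\ge1+t^q$. Normalizing so that $\|g\|\le\|f\|=1$, we conclude that $\|\cdot\|$ is a $p$-norm and satisfies the second inequality in (2).

We also have $\kappa_E(\varepsilon)\ge L^{-2}\varepsilon$. Theorem B(b), applied to $L_\infty(0,\infty)$, shows that $E$ has UKK when $I=(0,\infty)$. The sequence space inherits UKK as the subspace of step functions.

Now fix $2<b_1<b_2<2L$. Let $A,B$ be disjoint with $|A|=n$ and $|B|=1$, and put $f_i=1_A+b_i1_B$. Then
$$\|f_i\|=\sup_{\theta>0}\Big(n\,\frac{\Phi(\theta)}\theta+\frac{\Phi(\theta b_i)}\theta\Big).$$
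Choose a neighbourhood $U$ of $1$ on which $\theta b_1,\theta b_2\in[2,2L]$. The second summand always lies in $[0,2L^2]$. So by (12), for large $n$ both suprema may be restricted to $U$, where the two expressions coincide. Thus $\|f_1\|=\|f_2\|$.

Apply Lemma 3 with $I=\mathbb N$, $f=f_1$ and $g=(b_2^2-b_1^2)^{1/2}1_B$. We obtain $x_j\to x$ lcm in $E(B(\ell_2))$ with
$$\|x_j\|=\|f_2\|=\|f_1\|=\|x\|,\qquad\|x_j-x\|=\|g\|>0.$$
The quasi-normed space $E(B(\ell_2))$ is the same for both choices of $I$, so the proof is complete. ∎
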